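\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Pow}{\mathcal{P}_n}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{The Power Envelope for Detecting $p$-Hacking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests for $p$-hacking often have low power. We determine how much of this is unavoidable by studying the highest power of any test that is valid for all distributions of true effects. Suppose that effects have heavy tails and that researchers search only when their first result is insignificant. Then the smallest detectable fraction of $p$-hackers among $n$ studies is of order $(\log n)^{1/4}/\sqrt n$. We derive the exact limiting power envelope and an explicit test that attains it. If researchers report the smallest one-sided $p$-value, the detectable fraction is a power of $n$, which we determine for heavy-tailed, normal, and light-tailed effects. For two-sided tests, the rate depends on whether the number of specifications is even or odd.
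\end{abstract}

\section{Introduction}

Researchers who can choose among specifications can also choose among $p$-values. Meta-analysts look for traces of such choices in the distribution of reported results \citep{simonsohn2014,elliott2022}. \citet{ekw}, henceforth EKW, derive this distribution under two forms of $p$-hacking. Under the \emph{threshold approach}, researchers search only if their preferred result is insignificant. Under the \emph{minimum approach}, they always report the smallest $p$-value. EKW simulate six tests and find that power is often low, especially against the minimum approach.

Low power could be a defect of these tests or a feature of the problem. The closest work on this question is \citet{faridani}. He shows that the threshold approach is always detectable in the population, and that the one-sided minimum approach is undetectable if the true effects contain a large enough normal component. He constructs a test that is consistent against every detectable alternative. He also shows that no test has power against a fraction of $p$-hackers of order $n^{-1/2}$ when the support of the effects contains an interval.\footnote{See also \citet{kudrin}, who links the detection problem to deconvolution and bounds the fraction of selectively reported results from below.} These results leave open how large the fraction must be, and which test is best.

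We answer these questions for any number $K$ of specifications with any nonsingular correlation matrix $\Sigma$. The table gives the smallest detectable fraction when the effect distribution has heavy tails and is not extremely smooth (Assumptions \ref{a:tails} and \ref{a:rough}). Here
\begin{equation}\label{eq:v}
v=\frac{1}{\one'\Sigma^{-1}\one},\qquad v_*=\frac{1}{\max_{s\in\{-1,1\}^K}s'\Sigma^{-1}s}.
\end{equation}
\begin{center}
\begin{tabular}{lll}
\toprule
Approach & Detectable fraction & Result\\
\midrule
Threshold, one- or two-sided & $n^{-1/2}(\log n)^{1/4}$ & exact envelope\\
Minimum, two-sided, $K$ even & $n^{-1/2}(\log n)^{(2K-1)/4}$ & exact envelope\\
Minimum, two-sided, $K$ odd & $n^{-(1-v_*)/2+o(1)}$ & exact exponent\\
Minimum, one-sided & $n^{-(1-v)/2+o(1)}$ & exact exponent\\
\bottomrule
\end{tabular}
\end{center}
For the one-sided minimum approach, we also find the exponent for every normal effect distribution and every distribution with lighter than normal tails. These results show that Faridani's condition for undetectability is sharp.

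To illustrate, take EKW's example of choosing between two controls, with a correlation of $0.75$ between the two $t$-statistics. Thresholding can be detected at almost the parametric rate. For the one-sided minimum approach, the best possible rate is $n^{-1/16}$. For the two-sided minimum approach it is again almost parametric, provided that the meta-analyst keeps the $p$-values close to one.

The results have two implications for the choice of tests. First, tests can be ranked by local power once the correct scale is used, and a weighted caliper test is asymptotically optimal against thresholding. Second, adding a simple test based on the characteristic function gives one procedure that attains all four exponents in the table.\footnote{The tools have precedents in work on normal mixtures. \citet{jincai} use the empirical characteristic function at frequencies of order $\sqrt{\log n}$. Hermite expansions of the normal convolution operator appear in \citet{carrasco} and \citet{kim}, and Faridani's test builds on the former.}

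\section{Setup}

We use the model of EKW, written in terms of $t$-statistics. Let $\phi_t$ be the density of the normal distribution with mean zero and variance $t$, let $\phi=\phi_1$, and let $Z$ be standard normal with CDF $\Phi$. We write $\hat g(\omega)=\int e^{i\omega x}g(x)dx$, and likewise for measures. Constants $C$ do not depend on $n$ and may change from line to line.

\subsection{The Null Distribution of $t$-Statistics}

Each study has a true effect $H\sim\Pi$. Its preferred specification yields $T_1=H+Z$, with $Z$ independent of $H$. Let $f_t=\Pi*\phi_t$, so that $T_1$ has density $f=f_1$. The null hypothesis of no $p$-hacking is that the reported statistics have density $\Pi'*\phi$ for some probability distribution $\Pi'$.

With two-sided tests, a $p$-value reveals only the absolute value of the statistic. We then attach an independent random sign to it, which loses no information. In this case $\Pi$ always denotes the symmetrized effect distribution.

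\subsection{The Distribution of $t$-Statistics under $p$-Hacking}

The researcher has $K\ge2$ statistics $T_k=H+\xi_k$. The vector $\xi\sim\mathcal N(0,\Sigma)$ is independent of $H$, and $\Sigma$ is a nonsingular correlation matrix. With one-sided tests, the minimum approach reports $\max_kT_k$. The threshold approach reports $T_1$ if it exceeds the critical value $c>0$, and $\max_kT_k$ otherwise. With two-sided tests, $|T_k|$ replaces $T_k$. EKW's analytical example of covariate selection has $K=2$, and their example of selection across datasets has $\Sigma=I$.

Let $f^d$ be the density of the statistic reported by a $p$-hacker, and let $q=f^d-f$. Since this statistic is one of the $T_k$, we have $f^d\le Kf$. A fraction $\tau$ of researchers $p$-hack, so the meta-analyst observes independent draws $X_1,\dots,X_n$ from
\[
f^o=(1-\tau)f+\tau f^d=f+\tau q .
\]

\subsection{The Power Envelope}

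Fix a level $a\in(0,1/2)$ and let $z_a=\Phi^{-1}(1-a)$. The \emph{power envelope} $\Pow(\tau)$ is the supremum of the power against $f^o$ over all tests, possibly randomized, whose size is at most $a$ for every $\Pi'$. These tests may be tailored to $\Pi$, $\Sigma$, and the form of $p$-hacking. We say that the \emph{detection exponent} is $\zeta$ if, for every $\epsilon>0$,
\[
\Pow(\tau_n)\to a\ \text{ when }\tau_n\le n^{-\zeta-\epsilon},\qquad \Pow(\tau_n)\to1\ \text{ when }\tau_n\ge n^{-\zeta+\epsilon}.
\]
Because $\int(f^o-f)^2/f\le K^2\tau^2$, we have $\Pow(\tau_n)\to a$ whenever $\sqrt n\tau_n\to0$. Thus $\zeta\le1/2$.

Some of our results use the following conditions.

\begin{assumption}[Heavy tails]\label{a:tails}
For every $t>0$, the distribution $\Pi*\mathcal N(0,t)$ has a density $\ell_t$ with respect to $\Pi$, and $\int\ell_t^p\,d\Pi<\infty$ for all $p\ge 1$.
\end{assumption}

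\begin{assumption}[Roughness]\label{a:rough}
For every $\epsilon>0$, $\inf_\omega e^{\epsilon\omega^2}|\hat\Pi(\omega)|>0$.
\end{assumption}

Both hold for densities proportional to $\exp(-|h|^p)$ with $0<p<2$. They also hold for symmetrized Gamma distributions with shape below one, including the one that EKW calibrate to published RCTs. In these examples one may add an atom at zero.\footnote{For the first family, $\ell_t$ is bounded if $p\le1$. If $1<p<2$, convexity gives $\ell_t(h)\le C\exp(C|h|^{2p-2})$. The transform $\hat\Pi$ is a multiple of a symmetric stable density, so it is positive with power tails. For the Gamma distribution with shape $\beta<1$, $\ell_t$ is bounded, and in suitable units $\hat\Pi(\omega)=\operatorname{Re}(1-i\omega)^{-\beta}\ge\cos(\beta\pi/2)(1+\omega^2)^{-\beta/2}$.}

\section{Implications of $p$-Hacking for Power}

Null densities have Fourier transforms bounded by $e^{-\omega^2/2}$, and sampling noise is of order $n^{-1/2}$. Hence the null predicts that nothing is visible at frequencies above $\sqrt{\log n}$. We show that, under Assumption \ref{a:tails}, the effect of a small amount of $p$-hacking at lower frequencies can be reproduced by changing $\Pi$. Power is then determined by what $p$-hacking leaves at high frequencies. All proofs are in the appendices.

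\subsection{Thresholding and Other Strategies That Create Jumps}

We begin with alternatives under which the density, or one of its derivatives, jumps. Let $D$ denote the distributional derivative and $\delta_x$ the unit mass at $x$.

\begin{assumption}[Jumps of order $m$]\label{a:jump}
For an integer $m\ge0$, finitely many distinct points $c_l$, and numbers $J_l\ne0$, we have $D^{m+1}q=\sum_lJ_l\delta_{c_l}+\tilde q$. The functions $q,Dq,\dots,D^mq$, and $\tilde q$ are bounded in absolute value by $Cf_t$ for some $C$ and $t$.
\end{assumption}

\begin{theorem}\label{t:jump}
Let Assumption \ref{a:jump} hold. Fix $\delta>0$ and define
\[
\tau_n=\delta\,\frac{(\log n)^{(2m+1)/4}}{\sqrt n},\qquad \theta^2=\frac1{\pi(2m+1)}\sum_l\frac{J_l^2}{f(c_l)},\quad\theta>0.
\]
\begin{enumerate}
\item[(i)] For every $\Pi$, $\liminf\Pow(\tau_n)\ge\Phi(\delta\theta-z_a)$.
\item[(ii)] Under Assumption \ref{a:tails}, $\lim\Pow(\tau_n)=\Phi(\delta\theta-z_a)$.
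\item[(iii)] If $Ee^{\epsilon H^2}<\infty$ for some $\epsilon>0$, the inequality in (i) is strict.
\end{enumerate}
\end{theorem}

Part (iii) shows that the tail condition is in the right place. For densities proportional to $\exp(-|h|^p)$, the formula in (ii) holds if and only if $p<2$.

\begin{corollary}[Threshold approach]\label{c:thr}
For every $\Pi$, $K$, and $\Sigma$, the threshold approach satisfies Assumption \ref{a:jump} with $m=0$ and
\[
\theta=\lambda\sqrt{f_c/\pi}.
\]
For one-sided tests, $f_c=f(c)$ and $\lambda=\Pr(\max_{k\ge2}T_k>c\mid T_1=c)$. For two-sided tests, $f_c=2f(c)$ and $\lambda=\Pr(\max_{k\ge2}|T_k|>c\mid|T_1|=c)$.
\end{corollary}

The search technology thus matters only through $\lambda$, the probability that a search rescues a barely insignificant result.

\begin{remark}[Optimality without conditions on $\Pi$]\label{r:dense}
Take any $\Pi$, let $\Lambda_0$ be the Laplace distribution, and set $\Pi_\epsilon=(1-\epsilon)\Pi+\epsilon\,\Pi*\Lambda_0$. Both $\mathcal N(0,t)$ and $\Lambda_0*\mathcal N(0,t)$ are bounded by $C\Lambda_0$, so $\Pi_\epsilon$ satisfies Assumption \ref{a:tails}. In Corollary \ref{c:thr}, $\theta$ is continuous in total variation. Hence, in every total variation neighborhood of every $\Pi$, the worst-case limiting power of any valid test is at most $\Phi(\delta\theta-z_a)$, with $\theta$ evaluated at $\Pi$.
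\end{remark}

\subsection{Selecting the Smallest One-Sided $p$-Value}

The one-sided minimum approach produces an analytic density. Its detectability is governed by the number $v\in(0,1)$ in \eqref{eq:v}, which is the variance of the efficient weighted average of the $\xi_k$.

\begin{theorem}\label{t:min}
Consider the one-sided minimum approach.
\begin{enumerate}
\item[(i)] If $\Pi=\mathcal N(0,\sigma^2)*\Pi_1$ with $\sigma^2\ge1-v$, then $\Pow(\tau)=a$ for all $n$ and $\tau$.
\item[(ii)] Let $\Pi=\mathcal N(0,\sigma^2)*\Pi_1$ with $0\le\sigma^2<1-v$. If $\Pi$ satisfies Assumption \ref{a:tails} and $\Pi_1$ satisfies Assumption \ref{a:rough}, the detection exponent is $(1-v-\sigma^2)/2$.
\item[(iii)] Let $\Pi$ be normal with variance $\sigma^2\in(0,1-v)$. With $V=v+\sigma^2$ and $S=\sqrt{1+2\sigma^2}$, the detection exponent is
\[
\frac12-\frac12\,\log\frac{S^2+1-V+VS}{S^2+1-V-VS}\Big/\log\frac{S+1}{S-1}.
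\]
\item[(iv)] If $Ee^{CH^2}<\infty$ for every $C$, the detection exponent is $1/2$.
\end{enumerate}
\end{theorem}

With a common correlation $\rho$, we have $1-v=(1-\rho)(1-1/K)$, and part (i) is due to \citet{faridani}. We include its short extension to general $\Sigma$ because (ii) and (iii) are its converses. In particular, with normal effects, $p$-hacking is undetectable if and only if $\sigma^2\ge1-v$.

The theorem covers densities proportional to $\exp(-|h|^p)$ for all $p>0$, and part (iv) covers every compactly supported $\Pi$. For $K=2$ and $\rho=0.75$, the exponent is $1/2$ at a point mass but $1/16$ at a Laplace distribution. Power studies based on point masses can therefore be far too optimistic.

\subsection{Selecting the Smallest Two-Sided $p$-Value}

With two-sided tests, $f^d$ behaves like $|x|^{K-1}$ near zero. This is a singularity exactly when $K$ is even.

\begin{corollary}[Even $K$]\label{c:even}
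For every $\Pi$ and $\Sigma$ and even $K$, the two-sided minimum approach satisfies Assumption \ref{a:jump} with $m=K-1$, the single point $c_1=0$, and
\[
J_1=2^KK!\,(2\pi)^{-K/2}(\det\Sigma)^{-1/2}\,Ee^{-H^2/(2v)}.
\]
\end{corollary}

\begin{theorem}[Odd $K$]\label{t:odd}
Let $K\ge3$ be odd, and let $\Pi$ satisfy Assumptions \ref{a:tails} and \ref{a:rough}. The detection exponent of the two-sided minimum approach is $(1-v_*)/2$.
\end{theorem}

The average of $s'\Sigma^{-1}s$ over sign vectors is $\operatorname{tr}\Sigma^{-1}\ge K$. So the exponent in Theorem \ref{t:odd} is at least $1/3$, whereas the one-sided exponent can be arbitrarily close to zero. For even $K$, no distribution of effects can hide $p$-hacking. This does not conflict with EKW's simulations, which use only $p$-values up to $0.15$ and so discard the singularity.

\subsection{Selecting amongst Instruments}

In EKW's one-sided IV example, two single-instrument statistics are independent $\mathcal N(H/\sqrt2,1)$ given $H$. The preferred statistic is their sum divided by $\sqrt2$. Here $\Sigma$ is singular and the means differ, but Theorem \ref{t:jump} still applies.

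\begin{corollary}\label{c:iv}
Let $\Pi$ have a density that is unimodal at zero. In the IV example, the threshold approach satisfies Assumption \ref{a:jump} with $m=0$ and $\theta=2\Phi((1-\sqrt2)c)\sqrt{f(c)/\pi}$. The minimum approach satisfies it with $m=1$, $c_1=0$, and $J_1=-(3-2\sqrt2)\sqrt{2/\pi}\,f(0)$.
\end{corollary}

\section{Statistical Tests That Attain the Envelope}

Let $\Omega=\sqrt{\log n}$.

\smallskip
\noindent\textbf{A Weighted Caliper Test.} For a function $g$, define
\[
S_n(g)=\frac{n^{-1/2}\sum_ig(X_i)}{\big(n^{-1}\sum_ig(X_i)^2+1/\log n\big)^{1/2}}.
\]
Given $m$, points $c_l$, and fixed weights $\beta_l$, we reject if $S_n(g_n)>z_a$, where
\[
g_n(x)=\sqrt{\pi(2m+1)\Omega}\sum_l\beta_l\psi_m(\Omega(x-c_l)),\quad
\psi_m(x)=\frac1\pi\int_1^\infty\frac{\cos(\omega x-(m+1)\pi/2)}{\omega^{m+1}}d\omega .
\]
For $m=0$, $\psi_0(x)=\frac12\sgn x-\frac1\pi\int_0^x\frac{\sin u}{u}du$. Like the caliper test of \citet{gerber}, the statistic compares observations just above and just below the cutoff. The oscillating weights make its mean negligible under every null distribution.

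\smallskip
\noindent\textbf{A Characteristic Function Test.} We reject if $Q_n>\log n$, where
\[
Q_n=\frac n\Omega\int_\Omega^{2\Omega}\Big|\frac1n\sum_{j=1}^ne^{i\omega X_j}\Big|^2d\omega .
\]

\begin{theorem}\label{t:tests}
(i) The weighted caliper test has size at most $a+o(1)$, uniformly over all null distributions. In the setting of Theorem \ref{t:jump}, if the $\beta_l$ are a positive multiple of the $J_l/f(c_l)$, its power tends to $\Phi(\delta\theta-z_a)$ for every $\Pi$.

(ii) The characteristic function test has size at most $2/\log n$. Its power tends to one when $\tau_n\ge n^{-\zeta+\epsilon}$ in the setting of Theorem \ref{t:min}(ii) or Theorem \ref{t:odd}, where $\zeta$ is the detection exponent. The same holds under Assumption \ref{a:jump} with $\zeta=1/2$.
\end{theorem}

In the corollaries the optimal weights are known. For example, against thresholding one uses weight $1$ at $c$ and, for two-sided tests, weight $-1$ at $-c$. This test does not depend on $\Pi$, $K$, or $\Sigma$. Rejecting when either test rejects preserves the asymptotic size. Under Assumptions \ref{a:tails} and \ref{a:rough}, the combined test attains the envelope against thresholding and the optimal exponent against all versions of the minimum approach.

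\section{Conclusion}

Thresholding can be detected at the parametric rate up to a logarithmic factor, and an explicit test is asymptotically optimal for heavy-tailed effects. For such effects, low power against the one-sided minimum approach is a property of the problem, which no test can repair. With two-sided tests, the minimum approach is much easier to detect if large $p$-values are retained.

Several questions remain open. Theorems \ref{t:min} and \ref{t:odd} give exponents but not constants, and they do not cover every effect distribution. For sub-Gaussian effects, we do not determine the exact logarithmic factor in Theorem \ref{t:jump}. We do not treat the selection of standard errors. Finally, our results assume independent, unrounded, exactly normal statistics, and approximations in powers of $\log n$ may be inaccurate in samples of moderate size.

\appendix

\section{Auxiliary Results}

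We use throughout that $f_t\le Cf_{t'}$ for $t\le t'$, and that $\phi_t(\cdot-c)\le Cf_{t'}$ for $t<t'$.

\begin{lemma}\label{l:stud}
Let $\sup|g_n|=o(\sqrt{n/\log n})$ and $\sup_hEg_n(h+Z)\le o((n\log n)^{-1/2})$. Then the test $S_n(g_n)>z_a$ has size at most $a+o(1)$, uniformly over the null. Along a sequence of alternatives:
\begin{enumerate}
\item[(a)] if $Eg_n^2\to s^2>0$ and $\sqrt nEg_n\to\theta s$, its power tends to $\Phi(\theta-z_a)$;
\item[(b)] if $Eg_n^2=O(1)$ and $\sqrt nEg_n\to\infty$, its power tends to one.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence of distributions and put $s_n^2=Eg_n^2+1/\log n$. The variance of $n^{-1}\sum g_n(X_i)^2$ is at most $s_n^2\sup g_n^2/n=o(s_n^4)$. So the denominator of $S_n$ is $s_n(1+o_P(1))$. The variables $(g_n(X_i)-Eg_n)/(\sqrt ns_n)$ are uniformly $o(1)$ and have total variance at most one. Along subsequences, their sum therefore converges to a centered normal law with variance at most one, and the variance is one in case (a). Under the null, $\sqrt nEg_n/s_n\le o(1)$. All claims follow, since $z_a>0$.
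\end{proof}

Multiplying the rejection probability by a factor $1-o(1)$ makes the size at most $a$. Lemma \ref{l:stud} thus gives lower bounds on $\Pow$. The next lemma gives upper bounds.

\begin{lemma}\label{l:np}
Let Assumption \ref{a:tails} hold. Then $\int(f_t/f)^pf<\infty$ for all $t>0$ and $p\ge1$, and $\inf_xe^{\epsilon x^2}f(x)>0$ for all $\epsilon>0$. Suppose further that $\tau_nq=\phi*\nu_n+R_n$, where, for fixed $\epsilon,t>0$ and large $n$,
\[
\int\nu_n=0,\qquad|\nu_n|\le n^{-\epsilon}f_t,\qquad|R_n|\le n^{-2/5}f_t,\qquad n\int R_n^2/f\to\theta^2 .
\]
Then $\limsup\Pow(\tau_n)\le\Phi(\theta-z_a)$.
\end{lemma}

\begin{proof}
For $t>1$, $f_t(x)/f(x)=E[\ell_{t-1}(H)\mid T_1=x]$, and Jensen's inequality gives the first claim. For $I=[x-1,x+1]$ and any $t$, the Cauchy--Schwarz inequality gives $e^{-x^2/t}\le C\int_If_t\le C\Pi(I)^{1/2}$. The second claim follows from $f(x)\ge\phi(1)\Pi(I)$.

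Let $u_n$ be the density of $\nu_n$ with respect to $\Pi$, so that $|u_n|\le n^{-\epsilon}\ell_t$. Let $\tilde u_n$ be $u_n1\{\ell_t\le n^{\epsilon/2}\}$ minus its mean under $\Pi$. Since $\ell_t$ has all moments, $\|u_n-\tilde u_n\|_{L^3(\Pi)}=O(1/n)$ and $\sup|\tilde u_n|\to0$. So $(1+\tilde u_n)\Pi$ is a probability distribution, and the associated null density satisfies $\tilde f=f(1+o(1))$ uniformly. By Jensen's inequality, $(f^o-\tilde f-R_n)/f$ is $O(1/n)$ in $L^3(f)$.

Under $\tilde f$, the variable $U=f^o/\tilde f-1$ therefore satisfies $EU=0$, $nEU^2\to\theta^2$, and $nE|U|^3\to0$. Hence $\sum_i\log(1+U(X_i))$ converges in distribution to $\mathcal N(-\theta^2/2,\theta^2)$. By the Neyman--Pearson lemma and Le Cam's third lemma \citep[Chapter 6]{vdv}, the best level-$a$ test of $\tilde f$ against $f^o$ has limiting power $\Phi(\theta-z_a)$.
\end{proof}

\begin{lemma}\label{l:filter}
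For $b>1$ and $\Omega\ge1$, let $W(x)=e^{-x^2/(2b)}$ and $L(x)=W(x)\sin(\Omega x)/(\pi x)$. For $0\le u<1$, we have $L=\phi_{1-u}*L_u$ with
\[
|L_u|\le C\Omega\exp\Big(\frac{(1-u)b\Omega^2}{2(b-1)}\Big)\phi_b .
\]
For $0<u<1$, we have $|\phi_u-L*\phi_u|\le C\exp\big(-\frac{ub\Omega^2}{2(b+1)}\big)\phi_{b+1}$. The constants do not depend on $\Omega$.
\end{lemma}

\begin{proof}
For $t>-b$ put
\[
W_{\omega,t}(x)=\sqrt{\frac b{b+t}}\exp\Big(-\frac{(x-i\omega b)^2}{2(b+t)}-\frac{\omega^2b}2\Big).
\]
Then $W_{\omega,0}(x)=e^{i\omega x}W(x)$, $W_{\omega,t}*\phi_s=W_{\omega,t+s}$, and
\[
|W_{\omega,t}|=\sqrt{2\pi b}\,\exp\Big(-\frac{\omega^2bt}{2(b+t)}\Big)\phi_{b+t}.
\]
We have $L=\frac1{2\pi}\int_{-\Omega}^\Omega W_{\omega,0}\,d\omega$, so we can take $L_u=\frac1{2\pi}\int_{-\Omega}^\Omega W_{\omega,u-1}\,d\omega$. Fourier inversion and $W(0)=1$ give $\phi_u=\frac1{2\pi}\int_{\mathbb R}W_{\omega,u}\,d\omega$. Hence $\phi_u-L*\phi_u=\frac1{2\pi}\int_{|\omega|>\Omega}W_{\omega,u}\,d\omega$. Both bounds follow.
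\end{proof}

\section{Derivations for Strategies That Create Jumps}

For $\Omega\ge1$, let $\kappa(x)=\Omega^{-m}\psi_m(\Omega x)$. Then
\[
\hat\kappa(\omega)=(-i\omega)^{-m-1}1\{|\omega|>\Omega\},\qquad N^2:=\int\kappa^2=\frac1{\pi(2m+1)\Omega^{2m+1}},
\]
and $D^{m+1}\kappa=\delta_0-\sin(\Omega x)/(\pi x)$. Integration by parts gives $|\psi_m(x)|\le C/(1+|x|)$. As $\Omega\to\infty$, the probability density $\kappa^2/N^2$ concentrates at zero. So, for bounded continuous $F$,
\begin{equation}\label{eq:conc}
N^{-2}\int\Big(\sum_l\beta_l\kappa(x-c_l)\Big)^2F(x)dx\to\sum_l\beta_l^2F(c_l).
\end{equation}

\subsection{Proof of Theorems \ref{t:tests}(i) and \ref{t:jump}(i)}

Take $\Omega^2=\log n$, so that $g_n=\sum_l\beta_l\kappa(\cdot-c_l)/N$ and $\sup|g_n|=O(\sqrt\Omega)$. For every $h$,
\begin{equation}\label{eq:nullmean}
|Eg_n(h+Z)|\le\frac CN\int_\Omega^\infty\omega^{-m-1}e^{-\omega^2/2}d\omega\le C\Omega^{-3/2}n^{-1/2}.
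\end{equation}
Lemma \ref{l:stud} gives the claim about size. By Assumption \ref{a:jump} and the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:qhat}
\hat q(\omega)=(-i\omega)^{-m-1}\Big(\sum_lJ_le^{i\omega c_l}+o(1)\Big)\qquad\text{as }|\omega|\to\infty.
\end{equation}
For $x\ne0$, $\int_{|\omega|>\Omega}e^{i\omega x}\omega^{-2m-2}d\omega=O(\Omega^{-2m-2})=o(N^2)$. Plancherel's identity thus gives $\int\kappa(x-c_l)q(x)dx=N^2(J_l+o(1))$. Together with \eqref{eq:conc} and \eqref{eq:nullmean}, this shows that under $f^o$,
\[
\sqrt nEg_n\to\frac{\delta\sum_l\beta_lJ_l}{\sqrt{\pi(2m+1)}},\qquad Eg_n^2\to\sum_l\beta_l^2f(c_l).
\]
Apply Lemma \ref{l:stud}(a) with $\beta_l\propto J_l/f(c_l)$.\qed

\subsection{Proof of Theorem \ref{t:jump}(ii)}

Fix $\eta\in(0,1)$ and take $\Omega^2=(1-\eta)\log n$. Choose $b$ with $(1-\eta)b/(b-1)<1$. In the notation of Lemma \ref{l:filter}, set
\[
\nu_n=\tau_nL_0*q,\qquad R_n=\tau_n(q-L*q).
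\]
Then $\tau_nq=\phi*\nu_n+R_n$ and $\int\nu_n=0$. Moreover, $|\nu_n|\le n^{-\epsilon}f_{t+b}$ for some $\epsilon>0$ and all large $n$.

Since $\delta_0-L=W\cdot D^{m+1}\kappa$, the Leibniz rule gives
\[
q-L*q=\sum_{j=0}^{m+1}(-1)^{m+1-j}\binom{m+1}j\big(W^{(m+1-j)}\kappa\big)*D^jq=\sum_lJ_l(W\kappa)(\cdot-c_l)+\tilde R .
\]
Here $\tilde R$ is a finite sum of convolutions of functions $W^{(j)}\kappa$ with functions bounded by $Cf_t$. We have $|W^{(j)}(u)|\le Ce^{-u^2/(4b)}$, and $e^{-u^2/(8b)}f_t(x-u)\le Cf_{t+4b}(x)$ for all $u$ and $x$. Therefore
\[
|\tilde R|\le Cf_{t+4b}\int|\kappa(u)|e^{-u^2/(8b)}du\le C\Omega^{-m-1}(\log\Omega)f_{t+4b}.
\]
It follows that $|R_n|\le C\tau_nf_{t+4b}$ and, by the first claim of Lemma \ref{l:np}, that $\int\tilde R^2/f=o(N^2)$. By its second claim, $W(\cdot-c_l)/\sqrt f$ is bounded and continuous. The argument for \eqref{eq:conc} now gives
\[
n\int R_n^2/f=n\tau_n^2N^2\Big(\sum_l\frac{J_l^2}{f(c_l)}+o(1)\Big)\to(1-\eta)^{-m-1/2}\delta^2\theta^2 .
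\]
Apply Lemma \ref{l:np}, let $\eta\to0$, and combine with part (i).\qed

\subsection{Proof of Theorem \ref{t:jump}(iii)}

Now every $f_t$ has sub-Gaussian tails. Choose $A\ge4$ such that, with $x_n=A\sqrt{\log n}$, we have $\Pr(|X_i|>x_n/2)\le n^{-4}$ for large $n$. Then choose $b>4A^2$ so large that $\bar W(x)=e^{x^2/(2b)}$ makes $\bar W^4f^o$ and $\bar W^4f_t$ bounded and integrable. A Gaussian integral gives
\[
\big|E[e^{i\omega(h+Z)}\bar W(h+Z)]\big|=\exp\Big(-\frac{b\omega^2}{2(b-1)}\Big)E\bar W(h+Z).
\]
Take $\Omega^2=(1-1/b)\log n$ and $g=\bar W\sum_l\beta_l\kappa(\cdot-c_l)/N$, with $\beta_l=J_l/(f(c_l)\bar W(c_l))$. As in \eqref{eq:nullmean}, $|Eg(h+Z)|\le\epsilon_nE\bar W(h+Z)$ with $\epsilon_n=C\Omega^{-3/2}n^{-1/2}$. The function $\bar Wq$ satisfies \eqref{eq:qhat} with jumps $\bar W(c_l)J_l$. So the calculation for part (i) shows that, under $f^o$, $Eg^2$ has a positive limit and
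\[
\sqrt nEg/(Eg^2)^{1/2}\to(1-1/b)^{-(2m+1)/4}\delta\theta>\delta\theta .
\]

It remains to make $g$ bounded. Let $B_n=\sup_{|x|\le x_n}|g-\epsilon_n\bar W|$, which is at most $n^{1/8}$ for large $n$, and put
\[
\tilde g=(g-\epsilon_n\bar W)1\{|x|\le x_n\}-2B_n1\{|x|>x_n/2\}.
\]
If $|h|\ge x_n/2$, the last event has probability at least $1/2$ when $x=h+Z$, so $E\tilde g(h+Z)\le0$. If $|h|<x_n/2$, then
\[
E\tilde g(h+Z)\le C\sqrt\Omega\,E\big[e^{2Z^2/b}1\{|Z|>x_n/2\}\big]=O(\sqrt\Omega/n).
\]
Under $f^o$, the Cauchy--Schwarz inequality shows that $\tilde g-g$ has mean $o(n^{-1/2})$ and second moment $o(1)$. Apply Lemma \ref{l:stud}(a) to $\tilde g$.\qed

\subsection{Proofs of the Corollaries}

In the two-sided case, keep the sign of the selected statistic. Since $\Pi$ is symmetric, the result has density $f^d$. In both cases, $f^d(x)=\int\phi(x-h)\Upsilon(x,h)d\Pi(h)$, where
\[
\Upsilon(x,h)=\sum_k\Pr(T_k\text{ is reported}\mid T_k=x,H=h).
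\]
On each interval cut out by $0$ and $\pm c$, each summand is either one or the probability that a fixed nondegenerate normal vector lies in a box. The endpoints of the box are affine in $x$, with slopes that do not depend on $h$. So each $x$-derivative of $\Upsilon$ is bounded uniformly in $h$, and each piecewise derivative of $q$ is bounded by $Cf_2$. It remains to find the jumps.

\smallskip
\noindent\emph{Corollary \ref{c:thr}.} The summands with $k\ge2$ are continuous in $x$. For one-sided tests, the summand with $k=1$ equals $1$ for $x>c$, and equals $\Pr(\max_{k\ge2}T_k\le x\mid T_1=x,H=h)$ for $x<c$. So $q$ has a single jump, of size $\lambda f(c)$. For two-sided tests, the same argument gives jumps $\pm\lambda f(c)$ at $\pm c$.

\smallskip
\noindent\emph{Corollary \ref{c:even}.} The joint density of $(T_1,\dots,T_K)$ is the entire function
\begin{equation}\label{eq:joint}
p(t)=(2\pi)^{-K/2}(\det\Sigma)^{-1/2}e^{-t'\Sigma^{-1}t/2}\int e^{h\one'\Sigma^{-1}t-h^2/(2v)}d\Pi(h).
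\end{equation}
For $x>0$, $\Pr(\max_k|T_k|\le x)$ equals the entire function
\begin{equation}\label{eq:F}
F(x)=x^K\int_{[-1,1]^K}p(xt)dt=(2x)^Kp(0)+O(x^{K+2}).
\end{equation}
For even $K$, $F$ is even, so $f^d(x)=\frac12\sgn(x)F'(x)$. Its derivatives of order below $K-1$ are continuous. The derivative of order $K-1$ jumps at zero by $F^{(K)}(0)=2^KK!\,p(0)$.

\smallskip
\noindent\emph{Corollary \ref{c:iv}.} Put $h=H/\sqrt2$ and $d=\sqrt2-1$. By Section 3.2 of EKW, the density of the reported statistic given $H$ under the minimum approach is
\[
\begin{cases}2\phi(x-h)\Phi(x-h),&x<0,\\ \phi(x-H)(2\Phi(dx)-1)+2\phi(x-h)\Phi(dx-h),&x>0.\end{cases}
\]
Under the threshold approach it is the same for $x<c$. For $x>c$ it is $\phi(x-H)+2\phi(x-h)\Phi(\sqrt2c-x-h)$. By unimodality, the law of $h$ is at most $\sqrt2\,\Pi$, so the piecewise derivatives of $q$ are bounded by $Cf_2$. The threshold density jumps at $c$ by $2\Phi(-dc)\phi(c-H)$. Both densities are continuous at zero, where the derivative jumps by $(2\sqrt2-3)e^{-H^2/2}/\pi$. Now integrate over $H$.\qed

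\section{Derivations for the Minimum Approach}

\subsection{The Maximum of Correlated Normals}

Let $w=v\Sigma^{-1}\one$, so that $w'\one=1$. Then $w'\xi\sim\mathcal N(0,v)$ is independent of $\bar\xi=\xi-(w'\xi)\one$, and each $\bar\xi_k$ is $\mathcal N(0,1-v)$. Let $I=\{j:w_j\ne0\}$. If $I=\{k\}$, the $k$th column of $\Sigma$ would be $\one$, contradicting nonsingularity. So $|I|\ge2$. Since $w$ is the unique minimizer of $w'\Sigma w$ subject to $w'\one=1$, this also gives $v<1$. With $M=\max_k\bar\xi_k$,
\begin{equation}\label{eq:dec}
\max_kT_k=H+w'\xi+M .
\end{equation}
The three terms are independent, and the law of $M$ is at most $K\mathcal N(0,1-v)$. Theorem \ref{t:min}(i) follows at once: under its hypothesis, $H+w'\xi$ contains an independent standard normal summand, and the null set is convex.

\begin{lemma}\label{l:max}
For every $\alpha\ge0$, $\omega^{|I|-1}\big|Ee^{-\alpha M^2+i\omega M}\big|$ has a finite positive limit as $\omega\to\infty$.
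\end{lemma}

\begin{proof}
Fix $k$, and let $p_k$ be the density of the differences $y_j=\xi_k-\xi_j$, $j\ne k$. We have $\bar\xi_k=\sum_{j\ne k}w_jy_j$. So the event that $\xi_k$ is largest contributes
\[
\int_{\mathbb R_+^{K-1}}\exp\Big(i\omega\sum_{j\ne k}w_jy_j\Big)\exp\Big(-\alpha\Big(\sum_{j\ne k}w_jy_j\Big)^2\Big)p_k(y)dy .
\]
Integrate by parts once in each $y_j$ with $j\in I\setminus\{k\}$. By the Riemann--Lebesgue lemma, the contribution is $(B_k+o(1))\prod_{j\in I\setminus\{k\}}(-i\omega w_j)^{-1}$. Here $B_k$ is the integral of $p_k$ over the remaining positive coordinates, with these $y_j$ set to zero.

For $k\notin I$, the contribution is $O(\omega^{-|I|})$. For $k\in I$, $B_k$ is the product of two factors. The first is the density at zero of the differences among the $\xi_j$, $j\in I$. The second is the conditional probability that all other coordinates are below their common value. Changing $k\in I$ is a linear change of variables with determinant $\pm1$, so $B_k=B>0$ does not depend on $k$. Since $\sum_{k\in I}w_k=1$, the total is $(B+o(1))(-i\omega)^{1-|I|}/\prod_{j\in I}w_j$.
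\end{proof}

\subsection{Heavy Tails: Proof of Theorems \ref{t:min}(ii), \ref{t:odd}, and \ref{t:tests}(ii)}

Let $\Omega^2=\log n$, and let $\|\cdot\|$ be the norm of $L^2[\Omega,2\Omega]$. We show below that the following statements hold with $u=v+\sigma^2$ in Theorem \ref{t:min}(ii) and with $u=v_*$ in Theorem \ref{t:odd}.
\begin{enumerate}
\item[(A)] $q=\phi_u*\mu$ for a signed measure $\mu$ of total mass zero with $|\mu|\le Cf_t$ for some $t$.
\item[(B)] $\|\hat f^d\|\ge n^{-u/2-o(1)}$.
\end{enumerate}

Assume (A), and let $\tau_n\le n^{-(1-u)/2-\epsilon}$. Set $\nu_n=\tau_nL_u*\mu$ and $R_n=\tau_n(\phi_u-L*\phi_u)*\mu$. Then $\tau_nq=\phi*\nu_n+R_n$. If $b$ is large, Lemma \ref{l:filter} gives $|\nu_n|\le n^{-\epsilon/2}f_{t+b+1}$ and $|R_n|\le n^{-1/2-\epsilon/2}f_{t+b+1}$ for large $n$. Lemma \ref{l:np} with $\theta=0$ yields $\Pow(\tau_n)\to a$.

The empirical characteristic function has variance at most $1/n$. Under the null, its mean has modulus at most $n^{-1/2}$ on $[\Omega,2\Omega]$. So $EQ_n\le2$, and Markov's inequality bounds the size. Under $f^o$, the triangle inequality gives $Q_n^{1/2}\ge\sqrt{n/\Omega}\,\tau_n\|\hat f^d\|-O_P(1)$. By (B), the power tends to one if $\tau_n\ge n^{-(1-u)/2+\epsilon}$. Under Assumption \ref{a:jump}, \eqref{eq:qhat} gives (B) with $u=0$.

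\smallskip
\noindent\emph{One-sided tests.} By \eqref{eq:dec}, (A) holds with $\mu=\Pi_1*(\operatorname{law}(M)-\mathcal N(0,1-v))$, since $|\mu|\le(K+1)\Pi_1*\phi_{1-v}\le Cf_{1-v}$. Also, $\hat f^d(\omega)=e^{-u\omega^2/2}\hat\Pi_1(\omega)Ee^{i\omega M}$. Assumption \ref{a:rough} and Lemma \ref{l:max}, applied on $[\Omega,\Omega+1]$, give (B).

\smallskip
\noindent\emph{Two-sided tests with odd $K$.} For $s\in\{-1,1\}^K$, put $Y^s_j=s_jT_j$. For bounded $g$,
\begin{equation}\label{eq:signs}
\int gf^d=2^{-K}\sum_s\sum_kE\Big[g(Y^s_k)\prod_{j\ne k}\sgn(Y^s_k-Y^s_j)\Big].
\end{equation}
Indeed, averaging the $j$th factor over $s_j$ gives $\sgn(Y^s_k)1\{|T_j|<|T_k|\}$, and the $K-1$ signs cancel because $K-1$ is even.

Apply the decomposition behind \eqref{eq:dec} to the vector $(s_j\xi_j)_j$. It has a common normal component of variance $1/(s'\Sigma^{-1}s)\ge v_*$. So $Y^s=G\one+\tilde Y^s$, where $G\sim\mathcal N(0,v_*)$ can be taken independent of $\tilde Y^s$. Since $\Pi$ is symmetric, each $\tilde Y^s_k$ has density $f_{1-v_*}$. The signs in \eqref{eq:signs} do not depend on $G$. Thus $f^d=\phi_{v_*}*\mu^d$ with $|\mu^d|\le Kf_{1-v_*}$, and (A) holds with $\mu=\mu^d-f_{1-v_*}$.

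In particular $f^d$ is entire, and it equals $F'/2$ with $F$ from \eqref{eq:F}. The function $\hat\Pi$ is real and continuous, so it is positive by Assumption \ref{a:rough}. For real $t$ and every $\epsilon>0$, \eqref{eq:joint} gives
\[
p(it)=Ce^{t'\Sigma^{-1}t/2}\,E\hat\Pi\big(\one'\Sigma^{-1}t+Z/\sqrt v\big)\ge c_\epsilon e^{t'\Sigma^{-1}t/2-\epsilon|t|^2}
\]
with $c_\epsilon>0$. Since $F(iy)=i^K\int_{[-y,y]^K}p(it)dt$, $|F'(iy)|$ is the integral of $p(it)$ over the boundary of this cube. The part of the boundary within unit distance of a vertex that maximizes $t'\Sigma^{-1}t$ gives $|f^d(iy)|\ge\exp(y^2/(2v_*)-o(y^2))$. On the other hand, Fourier inversion gives
\[
f^d(iy)=\frac{e^{y^2/(2v_*)}}{2\pi}\int\hat\mu^d(\omega)e^{-v_*(\omega-y/v_*)^2/2}d\omega .
\]
Take $y=v_*(1+\eta)\Omega$ with $0<\eta<1/2$. The last integral has modulus at least $n^{-o(1)}$. Its part outside $[\Omega,(1+2\eta)\Omega]$ is $O(n^{-v_*\eta^2/2})$. By the Cauchy--Schwarz inequality, $\hat\mu^d$ has $L^2$ norm at least $n^{-o(1)}$ on this interval. Hence $\|\hat f^d\|\ge n^{-v_*(1+2\eta)^2/2-o(1)}$. Letting $\eta\to0$ gives (B).\qed

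\subsection{Light Tails: Proof of Theorem \ref{t:min}(iv)}

It suffices to construct a consistent test for $\tau_n\ge n^{-1/2+\epsilon}$. Put
\[
B(u)=e^{u^2/2}\hat f^d(u)=e^{(1-v)u^2/2}\hat\Pi(u)Ee^{iuM}.
\]
The function $\hat\Pi$ is entire, with $\log\max_{|z|\le2R}|\hat\Pi(z)|=o(R^2)$. Apply the two-constant theorem \citep[Section 4.3]{ransford} in the disk $|z|<2R$ slit along $[R/2,R]$. It gives
\[
0=\log|\hat\Pi(0)|\le\varpi\log\max_{[R/2,R]}|\hat\Pi|+o(R^2),
\]
where $\varpi>0$, the harmonic measure of the slit seen from zero, does not depend on $R$. With Lemma \ref{l:max}, for all large $R$,
\begin{equation}\label{eq:Bbig}
\max_{[R/2,R]}|B|\ge e^{(1-v)R^2/9}.
\end{equation}

For a trigonometric polynomial $G(h)=\sum_uc_ue^{iuh}$, put $G^\sharp(x)=\sum_uc_ue^{u^2/2}e^{iux}$. Then $EG^\sharp(h+Z)=G(h)$, and $\Lambda(G):=\int G^\sharp f^d=\sum_uc_uB(u)$. Let $P(h)=\sin^{2k}(h/\sqrt k)$. Its frequencies lie in $[-2\sqrt k,2\sqrt k]$, where $|B|\le e^{2k}$, and its coefficients have absolute sum one. So $|\Lambda(P)|\le e^{2k}$.

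We claim that there is a constant $A\ge4$ such that, for all large $k$, some $\omega\in[0,A\sqrt k]$ satisfies $|\Lambda(Pe^{i\omega\cdot})|\ge e^{2k}+1$. Suppose that no such $\omega$ exists for given $A$ and $k$. Let $\Delta=2/\sqrt k$. Write any $u\in[A\sqrt k/2,A\sqrt k]$ as $u_0+j\Delta$, with $u_0\in[-2\sqrt k,-2\sqrt k+\Delta)$ and an integer $j\le Ak$. Put $x_l=B(u_0+l\Delta)$ for $l\ge0$ and $x_l=0$ for $l<0$, and let $\nabla$ be the backward difference.

For $l<2k$ we have $|\nabla^{2k}x_l|\le4^ke^{2k}$. For $2k\le l\le j$, we have $\nabla^{2k}x_l=(-4)^k\Lambda(Pe^{i\omega\cdot})$ with $\omega=u_0+(l-k)\Delta\in[0,u]$. Summing $2k$ times gives
\[
|B(u)|=|x_j|\le4^k(e^{2k}+1)\binom{j+2k}{2k}\le(CA)^{2k}
\]
with an absolute constant $C$. For a large fixed $A$, this contradicts \eqref{eq:Bbig} for all large $k$, which proves the claim.

We can thus choose a phase $\vartheta$ such that $G=P(h)(1+\cos(\omega h+\vartheta))\ge0$ has $\Lambda(G)\le-1$. Take $k=\lceil\epsilon(A+2)^{-2}\log n\rceil$. Then $\sup|G^\sharp|\le2e^{(A+2)^2k/2}=O(n^{\epsilon/2})$. For every $C'>0$,
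\[
EP(H)\le EH^{2k}/k^k\le(C')^{-k}Ee^{C'H^2},
\]
so $EG(H)=O(1/n)$. The function $-n^{-\epsilon/2}G^\sharp$ is uniformly bounded and has nonpositive mean under every null. Under $f^o$ its mean is at least $n^{-\epsilon/2}(\tau_n-O(1/n))$. Apply Lemma \ref{l:stud}(b).\qed

\subsection{Normal Effects: Proof of Theorem \ref{t:min}(iii)}

By translation invariance, let $\Pi$ have density $p=\phi_{\sigma^2}$. Put
\[
r^2=\frac{S-1}{S+1},\qquad\Gamma=\frac1{r^2}\cdot\frac{S^2+1-V-VS}{S^2+1-V+VS},\qquad k_n=\frac{\log n}{\log(1/r^2)}.
\]
Since $0<V<1$, we have $1<\Gamma<r^{-2}$. If $\zeta$ denotes the exponent in the theorem, then $r^{-k_n}=n^{1/2}$ and $\Gamma^{k_n/2}=n^\zeta$.

\smallskip
\noindent\emph{Step 1: Diagonalization.} The orthonormal Hermite functions $\chi_j$ are uniformly bounded. They have the generating function
\[
\Psi(y,z)=\sum_j\chi_j(y)\frac{z^j}{\sqrt{j!}}=\pi^{-1/4}e^{-y^2/2+\sqrt2yz-z^2/2}
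\]
and satisfy Mehler's formula: for $|t|<1$,
\[
\sum_jt^j\chi_j(x)\chi_j(y)=\frac1{\sqrt{\pi(1-t^2)}}\exp\Big(-\frac{(1+t^2)(x^2+y^2)-4txy}{2(1-t^2)}\Big).
\]
Let $s_1^2=(S^2+1)/S$ and $s_2^2=(S^2-1)/s_1^2$. Taking $t=r$ and comparing exponents gives
\begin{equation}\label{eq:svd}
\frac{\phi(x-h)p(h)}{\sqrt{f(x)}}=C_0\sum_jr^j\chi_j(x/s_1)\chi_j(h/s_2)
\end{equation}
for a constant $C_0>0$. Hence $g_j(x)=\chi_j(x/s_1)/(C_0s_1r^j\sqrt{f(x)})$ satisfies $Eg_j(h+Z)=\chi_j(h/s_2)/p(h)$. The generating function of the $g_j$ is
\[
\gamma(x,z)=\sum_jg_j(x)\frac{z^j}{\sqrt{j!}}=Ce^{y^2/(2S)}\Psi(y,z/r),\qquad y=x/s_1 .
\]
Direct calculation gives
\begin{equation}\label{eq:gam}
\|\gamma(\cdot,z)\|_{L^2(f)}=Ce^{|z|^2/(2r^2)},\quad\sup_x|\gamma(x,z)|\le Ce^{|z|^2/(2r^4)},\quad\int\gamma(\cdot,z)f=Ce^{z^2/2}.
\end{equation}
By \eqref{eq:dec}, $f^d$ is the density of $M$ plus an independent $\mathcal N(0,V)$ variable. Integrating out the latter gives, for constants $\alpha_1,\alpha_2>0$,
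\[
\mathcal L(z):=\int\gamma(\cdot,z)f^d=Ce^{-\Gamma z^2/2}\,Ee^{-\alpha_1M^2+\alpha_2Mz}.
\]
For real $z$, $\gamma$ is positive and $f^d\le Kf$, so $\mathcal L(z)\le Ce^{z^2/2}$. For complex $z$, $|\mathcal L(z)|\le\mathcal L(\operatorname{Re}z)e^{\Gamma(\operatorname{Im}z)^2/2}$. Together with Lemma \ref{l:max}, this yields
\begin{equation}\label{eq:L}
|\mathcal L(z)|\le Ce^{\Gamma|z|^2/2},\qquad|\mathcal L(iA)|\ge A^{-K}e^{\Gamma A^2/2}\ \text{ for large real }A.
\end{equation}

We will use Cauchy's estimate on the circle $|z|=\sqrt{j/\Theta}$ in the following form. If $\Theta\ge1$, $B\ge0$, and an entire function $\sum_jc_jz^j/\sqrt{j!}$ with values in a Banach space has norm at most $e^{\Theta|z|^2/2+B|z|}$, then
\begin{equation}\label{eq:cauchy}
\|c_j\|\le C(j+1)^{1/4}\Theta^{j/2}e^{B\sqrt j}.
\end{equation}
In particular, $|\int g_jf|\le C(j+1)^{1/4}$ and $|\int g_jf^d|\le C(j+1)^{1/4}\Gamma^{j/2}$.

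\smallskip
\noindent\emph{Step 2: No power below the boundary.} Let $\tau_n\le n^{-\zeta-\epsilon}$, and put $\lambda_j=\int g_jq$. The Hermite expansion of $q/\sqrt f\in L^2$ is $C_0\sum_jr^j\lambda_j\chi_j(\cdot/s_1)$. Set
\[
\nu=\frac{\tau_n\,p}{s_2}\sum_{j\le k_n}\lambda_j\chi_j(\cdot/s_2),\qquad R=\tau_nq-\phi*\nu .
\]
Then $|\nu|\le C\tau_nk_n^2n^\zeta p=o(1)p$. By \eqref{eq:svd},
\[
\int R^2/f=C\tau_n^2\sum_{j>k_n}r^{2j}\lambda_j^2\le C\tau_n^2k_n(r^2\Gamma)^{k_n}=o(1/n).
\]
Also, $|\int\nu|=|\int R|=o(n^{-1/2})$. So $(1-\int\nu)p+\nu$ is a probability density. The associated null density $\tilde f=f(1+o(1))$ satisfies $\int(f^o-\tilde f)^2/\tilde f=o(1/n)$. Hence $\Pow(\tau_n)\to a$.

\smallskip
\noindent\emph{Step 3: A function with a large mean under $p$-hacking.} Let $\tau_n\ge n^{-\zeta+\epsilon}$. Fix a small $\eta>0$; the constants $C$ below do not depend on it. Put $\omega=\eta^3\sqrt{k_n}$ and $A=\sqrt{(1-2\eta)k_n/\Gamma}$. Define $g_j^\omega$ by
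\[
\sum_jg_j^\omega(x)\frac{z^j}{\sqrt{j!}}=\gamma(x,z+i\omega)e^{i\omega z-\omega^2/2}.
\]
Since $\Psi(y,z+i\omega)e^{i\omega z-\omega^2/2}=e^{i\sqrt2\omega y}\Psi(y,z)$, we have
\[
|Eg_j^\omega(h+Z)|=|\chi_j(h/s_2)|/p(h).
\]
Let $\lambda_j^\omega=\int g_j^\omega f^d$ and $K_j=C(j+1)^{1/4}e^{C\eta^3(j+k_n)}$. From \eqref{eq:gam}, \eqref{eq:L}, and \eqref{eq:cauchy},
\begin{equation}\label{eq:mod}
|\lambda_j^\omega|\le K_j\Gamma^{j/2},\qquad\|g_j^\omega\|_{L^2(f)}\le K_jr^{-j},\qquad\sup|g_j^\omega|\le K_jr^{-2j}.
\end{equation}
The generating function of the $\lambda_j^\omega$ is $\mathcal L(z+i\omega)e^{i\omega z-\omega^2/2}$. By \eqref{eq:L}, its value at $iA$ dominates its value at $-iA$. Averaging the two values gives, for large $n$,
\[
\Big|\sum_{j\text{ even}}\lambda_j^\omega\frac{(iA)^j}{\sqrt{j!}}\Big|\ge e^{\Gamma A^2/2+(\Gamma-1)\omega A}.
\]
Now $e^{-\Gamma A^2/2}\Gamma^{j/2}A^j/\sqrt{j!}$ is the square root of the Poisson probability of $j$ with mean $\Gamma A^2$. If $|j-\Gamma A^2|>\eta k_n$, Bernstein's inequality bounds this probability by $e^{-\eta|j-\Gamma A^2|/4}$. For these $j$, $\eta^3(j+k_n)\le3\eta^2|j-\Gamma A^2|$. By \eqref{eq:mod}, they contribute $o(e^{\Gamma A^2/2})$ if $\eta$ is small. So there is an even $j\in[(1-3\eta)k_n,(1-\eta)k_n]$ with
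\begin{equation}\label{eq:signal}
|\lambda_j^\omega|\ge\Gamma^{j/2}e^{(\Gamma-1)\omega A}/(2k_n)\ge\Gamma^{j/2}n^{c_\eta},\qquad c_\eta>0 .
\end{equation}

\smallskip
\noindent\emph{Step 4: Making the test valid.} Let $b_l=|\chi_{2l}(0)|=(-1)^l\chi_{2l}(0)$, which is of order $(l+1)^{-1/4}$. Apply Mehler's formula at $(y/\sqrt2,y/\sqrt2)$ with parameter $t$, and at $(y,0)$ with parameter $\sqrt{-t}$. Comparing the results gives
\[
\sum_lt^lb_l\chi_{2l}(y)=(1-t)^{1/2}\sum_lt^l\chi_l(y/\sqrt2)^2 .
\]
The Taylor coefficients of $(1-t)^{\pm1/2}$ are bounded by one. Therefore
\[
|\chi_j(y)|\le b_{j/2}^{-1}\sum_{l\le j/2}\chi_l(y/\sqrt2)^2=\sum_{l\le j/2}d_l\chi_{2l}(y),\qquad|d_l|\le Ck_n^2 .
\]
Choose a complex number $\vartheta$ of modulus one with $\vartheta\lambda_j^\omega=|\lambda_j^\omega|$, and put
\[
g=\operatorname{Re}(\vartheta g_j^\omega)-\sum_{l\le j/2}d_lg_{2l}.
\]
Then $Eg(h+Z)\le0$ for every $h$, and $\int gf\ge-2\sum_ld_l\int g_{2l}f\ge-Ck_n^4$. By \eqref{eq:signal},
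\[
\int gf^d\ge\Gamma^{j/2}(n^{c_\eta}-Ck_n^4)\ge n^{(1-3\eta)\zeta}
\]
for large $n$. If $\eta\le\epsilon/3$, it follows that $\int gf^o\to\infty$. By \eqref{eq:mod}, and the same bounds with $\omega=0$, we have $\|g\|_{L^2(f)}\le n^{(1-\eta)/2+C\eta^3}$ and $\sup|g|\le n^{1-\eta+C\eta^3}$ for large $n$. Recall that $f^o\le Kf$. For small $\eta$, Lemma \ref{l:stud}(b) thus applies to $n^{-1/2+\eta/3}g$, and $\Pow(\tau_n)\to1$.\qed

\end{document}
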